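\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,sort&compress]{natbib}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Fitting and testing power laws]{Minimum distance fitting and testing of power laws in the preferential attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{power laws, preferential attachment model, threshold selection, bootstrap, scale free networks.}

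\begin{abstract}
For the linear preferential attachment model, we find the joint limit distribution of the threshold, the exponent and the bootstrap $p$-value returned by the power-law fitting procedure of \cite{CSN}. In a Barab\'asi--Albert network with $n$ nodes the threshold is of order $n^{1/4}$ and the error of the exponent is of order $n^{-1/4}$. At every significance level, the probability that the power law is rejected stays bounded away from both $0$ and $1$. Analogous results hold for independent integer observations under a second order condition. Earlier theory for this procedure concerned independent observations, and gave limit distributions only for exact Pareto tails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The linear preferential attachment model, which goes back to \cite{BA}, builds a random graph one node at a time. Its parameters are an integer $m\ge1$ and a real number $\delta>-m$, and we work with its sequential version \citep{BBCS}. The \emph{weight} of a node is its current degree plus $\delta$. The graph $\cG(2)$ consists of two nodes joined by $m$ edges, and $\cG(i)$ is turned into $\cG(i+1)$ in two stages.
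\begin{itemize}
\item A new node $i+1$ sends out $m$ edges, one after another. Each edge ends at one of the nodes $1,\dots,i$, chosen with probability proportional to its weight. The weights are updated after every edge.
\item Node $i+1$ is then \emph{admitted}, with degree $m$, to the set of nodes that can be chosen.
\end{itemize}
Put
\begin{equation}\label{e:param}
a=m+\delta,\qquad \alpha=2+\delta/m,\qquad c=\Gamma(a+\alpha)/\Gamma(a).
\end{equation}
The proportion of nodes of $\cG(n)$ with degree at least $x$ converges to
\begin{equation}\label{e:pbar}
\bar p_x=c\,\frac{\Gamma(x+\delta)}{\Gamma(x+\delta+\alpha)},\qquad x=m,m+1,\dots;
\end{equation}
see \cite{BRST} and \citet[Chapter 8]{vdH}. Thus $\bar p_x\sim cx^{-\alpha}$, but the distribution is not an exact power law above any threshold.

The standard way to fit a power law to an observed degree sequence is that of \cite{CSN}. One chooses the threshold that minimizes the Kolmogorov--Smirnov distance between the data above it and the fitted law, and one judges the fit by a bootstrap $p$-value. \cite{WWDR} use this choice of threshold for inference in preferential attachment models. \cite{BC} use the test, together with likelihood comparisons, to argue that scale free networks are rare. That conclusion was disputed by \cite{VHHK}, who object that a regularly varying tail need not be an exact power law, and by \cite{ASVW}, who point to the dependence between degrees. Both difficulties are present in $\cG(n)$, so it is natural to ask what the procedure does there.

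The available theory does not answer this question. \cite{DJRW} obtained limit distributions for the threshold and the exponent when the observations are independent with an exact Pareto tail, and they examined networks by simulation. \cite{BCHZ} proved consistency of the exponent, without a rate, for independent observations with a regularly varying tail. For network data, \cite{WR} proved consistency of the Hill estimator under preferential attachment, and \cite{CWC} proved its asymptotic normality in certain inhomogeneous random graphs. In both papers the number of order statistics is fixed in advance. We know of no earlier proof that the procedure of \cite{CSN} is even consistent for $\cG(n)$, and of no limit theorem for its $p$-value.

We obtain the joint limit distribution of all outputs of the procedure, for every $m$ and $\delta$ and with no restriction on the range of thresholds. Except at one value of $\delta$, the threshold is of order $n^{1/(\alpha+2)}$ and the error of the exponent is of order $n^{-1/(\alpha+2)}$. The limit of the $p$-value has both $0$ and $1$ in its support. Hence, however large the network, the test neither accepts nor rejects it reliably.

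One step of the proof is related to an idea of \cite{SRTDWW}. They represent the limiting degrees of a directed model as negative binomial variables that are independent given a Pareto variable, and they compute the tail measure by replacing the negative binomial variables with their gamma limits. Here the tail \eqref{e:pbar}, which has a similar mixture form, determines the bias of the fit. An analogous gamma limit, applied conditionally on the past of the graph, determines the noise. A conditional independence argument then excludes good fits that occur by accident at high thresholds.

Section \ref{sec:fit} describes the procedure and the functionals that appear in the limit. Section \ref{sec:counts} studies the number of nodes whose degree exceeds a given level. Section \ref{sec:limit} contains the limit theorem and its version for independent observations, and Section \ref{sec:support} deals with the rejection probability. We treat the discrete form of the procedure, which is the one prescribed for integer data. We do not evaluate the limit distributions numerically.

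\section{Minimum distance fitting}\label{sec:fit}

Consider a sample of $n$ positive integers. Let $N(A)$ be the number of observations in a set $A$, and let $N(x)=N([x,\infty))$. For $b>0$ put $\zeta_b(x)=\sum_{j\ge x}j^{-b-1}$. The discrete power law with threshold $u$ and index $b$ gives mass $\zeta_b(x)/\zeta_b(u)$ to $[x,\infty)$ for integers $x\ge u$. Its distance from the data is
$$
D(u,b)=\max_{x\ge u}\Bigl|\frac{N(x)}{N(u)}-\frac{\zeta_b(x)}{\zeta_b(u)}\Bigr|.
$$
Let $\cU$ be the set of observed values other than the largest one, at which the fit would be degenerate. The procedure of \cite{CSN} has three parts.
\begin{itemize}
\item For $u\in\cU$, let $\hat b_u$ be the maximum likelihood estimator of $b$ from the observations in $[u,\infty)$, and let $D_u=D(u,\hat b_u)$.
\item Let $\hat u$ be the smallest minimizer of $D_u$ over $\cU$. Put $\hat b=\hat b_{\hat u}$ and $\hat D=D_{\hat u}$. The reported exponent is $\hat b+1$.
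\item Draw $n$ independent observations from the law with tail $\mu^*(x)/n$, where
\begin{equation}\label{e:boot}
\mu^*(x)=N(x)\ \text{ for } x\le\hat u,\qquad
\mu^*(x)=N(\hat u)\,\zeta_{\hat b}(x)/\zeta_{\hat b}(\hat u)\ \text{ for } x\ge\hat u .
\end{equation}
Apply the first two parts to this sample to obtain $\hat D^*$. The $p$-value is $\hat p=P(\hat D^*\ge\hat D\mid\text{data})$.
\end{itemize}
The recommended rule rejects the power law when $\hat p\le0.1$. In our setting $P(\cU=\emptyset)\to0$, and the conventions used on that event do not matter.

Comparing sums with integrals gives, locally uniformly in $b>0$,
\begin{equation}\label{e:zeta}
\begin{gathered}
\zeta_b(x)=b^{-1}x^{-b}\bigl(1+O(1/x)\bigr),\\
\partial_b\log\zeta_b(x)=-\log x-b^{-1}+O(1/x),\qquad
\partial_b^2\log\zeta_b(x)=b^{-2}+O(1/x).
\end{gathered}
\end{equation}
We consider tails that satisfy the second order condition
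\begin{equation}\label{e:second}
\bar p_x=c\,\alpha\,\zeta_\alpha(x)\bigl(1+\kappa x^{-r}+o(x^{-r})\bigr),\qquad c,\alpha,r>0,\quad\kappa\ne0.
\end{equation}
Define
\begin{equation}\label{e:scales}
x_n=(cn)^{1/(\alpha+2r)},\quad k_n=x_n^{2r},\quad K(x)=cnx^{-\alpha},\quad \nu(x)=cn\alpha\zeta_\alpha(x).
\end{equation}
Then $K(zx_n)=k_nz^{-\alpha}$, and $\nu(x)/K(x)\to1$ as $x\to\infty$. The level $x_n$ is where the bias $x^{-r}$ equals the noise $K(x)^{-1/2}$. Write $\mu(x)=EN(x)$ and, for $z>0$ and $x=\lceil zx_n\rceil$,
$$
G_n(z)=\frac{N(x)-\mu(x)}{\sqrt{k_n}},\qquad H_n(z)=\frac{\mu(x)-\nu(x)}{\sqrt{k_n}},\qquad X_n=G_n+H_n .
$$
Convergence of such functions will mean convergence in each of the norms
$$
\|h\|_\epsilon=\sup_{z\ge\epsilon}|h(z)|+\int_\epsilon^\infty|h(z)|\,\frac{dz}z,\qquad\epsilon>0,
$$
to a continuous function that vanishes at infinity and has all these norms finite. Each $X_n$ takes countably many values, so we may work in a separable space.

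For such a limit $h$ and $z\ge v>0$ define
\begin{align*}
R_vh(z)&=v^\alpha\bigl(h(z)-(z/v)^{-\alpha}h(v)\bigr),&
\beta_v(h)&=-\alpha^2\int_v^\infty R_vh(z)\,\frac{dz}z,\\
L_vh(z)&=R_vh(z)+\beta_v(h)(z/v)^{-\alpha}\log(z/v),&
\cD_v(h)&=\sup_{z\ge v}|L_vh(z)|,
\end{align*}
and let $\cD(h)=\inf_{v>0}\cD_v(h)$. Here $\beta_v$ and $\cD_v$ are the linearized error and distance at threshold $vx_n$. Functionals of this kind appear in \cite{DJRW}. They are continuous in $v$, and
\begin{equation}\label{e:bounded}
\cD_v(h)+|\beta_v(h)|\le Cv^\alpha\|h\|_v .
\end{equation}
Throughout, $C$ is a constant that may change from line to line. The linear map $L_v$ annihilates $z^{-\alpha}$ and $z^{-\alpha}\log z$. The function
$$
h^{[v]}=h-v^{-\alpha}\one_{[v,\infty)}L_vh
$$
is a linear combination of these two on $[v,\infty)$.

Finally let $W(z)=B(z^{-\alpha})$, where $B$ is a standard Brownian motion. If $v\mapsto\cD_v(h)$ has a unique minimizer $V$, put
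\begin{equation}\label{e:Pi}
\Pi(h)=P\bigl(\cD(W+h^{[V]})\ge\cD(h)\bigr).
\end{equation}
The probability in \eqref{e:Pi} refers to $W$ alone.

\section{The tail counts of the degree sequence}\label{sec:counts}

In this section the sample is the degree sequence of $\cG(n)$. Let $T_a(p)$ be negative binomial with generating function $(t+(1-t)/p)^{-a}$. Let $Z$ be an independent Pareto variable on $[1,\infty)$ with index $\alpha$. A beta integral shows that \eqref{e:pbar} is the tail of $m+T_a(1/Z)$, as in \cite{SRTDWW}. With $p_x=\bar p_x-\bar p_{x+1}$ we have
\begin{equation}\label{e:balance}
(x+\delta)p_x=\alpha\bar p_{x+1},\qquad\sum_{x\ge m}\bar p_{x+1}=m.
\end{equation}
Put $y=x-1/2$. The midpoint rule gives $\alpha\zeta_\alpha(x)=y^{-\alpha}(1-\alpha(\alpha+1)/(24y^2)+O(y^{-3}))$. Stirling's series gives $\bar p_x=cy^{-\alpha}(1-\alpha(\delta+\alpha/2)/y+O(y^{-2}))$, and if $\delta+\alpha/2=0$ it gives $\bar p_x=cy^{-\alpha}(1+\alpha(\alpha^2-1)/(24y^2)+O(y^{-3}))$. Hence \eqref{e:second} holds with the constants in \eqref{e:param} and
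\begin{equation}\label{e:kappa}
(r,\kappa)=\begin{cases}\bigl(1,\,-\alpha(\delta+\alpha/2)\bigr),&\delta\ne-2m/(2m+1),\\[2pt]
\bigl(2,\,\alpha^2(\alpha+1)/24\bigr),&\delta=-2m/(2m+1).\end{cases}
\end{equation}

We call the placing of one edge a \emph{step}, so that $\cG(n)$ is complete after $S=m(n-2)$ steps. An admission counts as part of the step that precedes it. Let $\cF_s$ be generated by the first $s$ steps. The total weight $w_s$ of the admitted nodes before step $s$ is nonrandom, and $w_s=\alpha s+O(1)$. Consequently the total weight of any fixed set of nodes is a Markov chain.

Let $\mu_s(x)$ be the expected number of admitted nodes with degree at least $x$ after step $s$.

\begin{lemma}\label{l:mean}
For all $s\ge1$ and $x\ge m$ we have $|\mu_s(x)-s\bar p_x/m|\le C$ and $\mu_s(x)\le Cs\bar p_x$.
\end{lemma}

\begin{proof}
Both bounds are clear for $x=m$. For $x>m$ we have $\mu_s(x)=\cT_s\mu_{s-1}(x)$, where
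$$
\cT_sf(x)=f(x)+\theta\bigl(f(x-1)-f(x)\bigr),\qquad\theta=(x-1+\delta)/w_s.
$$
If $\theta>1$, no node has degree $x-1$ or more before step $s$. Then $\mu_s(x)=0$, and $s\bar p_x$ is bounded. If $\theta\le1$, then $\cT_s$ preserves inequalities at $x$.

By \eqref{e:balance}, $\cT_s\bar p=(1+\alpha/w_s)\bar p$. Induction gives $\mu_s\le C\bar p\prod_{l\le s}(1+\alpha/w_l)$, and the product is of order $s$. Moreover,
$$
\cT_s\bigl((s-1)\bar p\bigr)=s\bar p+O(\bar p/w_s),\qquad\cT_s(2-\bar p)=2-\bar p-\alpha\bar p/w_s .
$$
For large $C$, induction therefore gives $|\mu_s-s\bar p/m|\le C(2-\bar p)$.
\end{proof}

The next lemma is the finite network form of the gamma limit for negative binomial variables. We write $\Gamma_\theta$ for a gamma variable with shape $\theta$ and scale $1$.

\begin{lemma}\label{l:gamma}
Fix $\theta>0$. Suppose that a set of admitted nodes has total weight $\theta$ after step $s$, and let $Y$ be its total weight after step $S$. If $s\to\infty$ and $S/s\to\infty$, then $(s/S)^{1/\alpha}Y\Rightarrow\Gamma_\theta$.
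\end{lemma}

\begin{proof}
Step $l$ multiplies the expected $j$th rising factorial power of the weight by $1+j/w_l$. Since $\prod_{s<l\le S}(1+j/w_l)\sim(S/s)^{j/\alpha}$, all moments converge to those of $\Gamma_\theta$.
\end{proof}

The use of Doob martingales for degree counts goes back to \cite{BRST}; see \cite{RS} for Gaussian limits at fixed degrees. We need bounds that remain sharp for rare degrees.

\begin{lemma}\label{l:var}
Partition the nodes into nonrandom blocks. Let $T_j$ be the total degree of the admitted nodes of block $j$ after a given step $S$, and let $Q=\sum_j\one(T_j\in A_j)$ for nonrandom sets $A_j$. Then, for $0\le s\le S$,
\begin{equation}\label{e:condvar}
\Var(Q\mid\cF_s)\le2\sum_j\Var\bigl(\one(T_j\in A_j)\mid\cF_s\bigr).
\end{equation}
Furthermore, $\Var Q\le2EQ$ and $\|Q-EQ\|_{L^4}^2\le C(1+EQ)$.
\end{lemma}

\begin{proof}
Let $I_s^j$ indicate that block $j$ is chosen at step $s$, and put $q_s^j=E(I^j_s\mid\cF_{s-1})$. The martingale $M_s^j=P(T_j\in A_j\mid\cF_s)$ depends on the past only through the current weight of block $j$. Hence $M^j_s-M^j_{s-1}=g^j_s(I^j_s-q^j_s)$, with $g^j_s$ predictable and $|g^j_s|\le1$. Exactly one block is chosen at each step. The increment of $\sum_jM^j$ is therefore bounded by $2$, and its conditional variance is
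$$
\sigma_s^2=\frac12\sum_{i\ne j}q^i_sq^j_s(g^i_s-g^j_s)^2\le2\sum_jq^j_s(1-q^j_s)(g^j_s)^2 .
$$
Summing over the remaining steps proves \eqref{e:condvar}. The right side of \eqref{e:condvar} is at most $2E(Q\mid\cF_s)$, which gives the variance bound.

Put $U=\sum_s\sigma_s^2$. Since $\sigma_s^2$ is $\cF_{s-1}$-measurable,
$$
EU^2\le2E\sum_s\sigma_s^2\sum_{l\ge s}\sigma_l^2\le4E\sum_s\sigma_s^2E(Q\mid\cF_{s-1})=4E(UQ).
$$
Thus $\|U\|_{L^2}\le4\|Q\|_{L^2}\le C(1+EQ)$. Rosenthal's inequality for martingales with bounded increments \citep[Theorem 2.11]{HH} gives $\|Q-EQ\|_{L^4}^2\le C(1+\|U\|_{L^2})$.
\end{proof}

We now list the properties that will be used later. They are stated so that they apply to the bootstrap sample as well. A number is \emph{dyadic} if it is an integer power of $2$. A sequence of samples is \emph{admissible with limit} $(G,H)$ if the following hold, the inequalities being required for all large $n$.
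\begin{itemize}
\item[(A1)] For every interval $A$, bounded or not, $\Var N(A)\le CEN(A)$ and $\|N(A)-EN(A)\|_{L^4}^2\le C(1+EN(A))$.
\item[(A2)] $H_n\to H$, and $|\mu(x)-\nu(x)|\le CK(x)^{1/2}$ for $x\ge x_n$.
\item[(A3)] There is a bounded function $\omega$, with $\omega(x)\to0$ as $x\to\infty$, such that for dyadic $x\in[1,x_n]$,
$$
\bigl|\mu(x)/\nu(x)-1-\kappa x^{-r}\bigr|\le x^{-r}\bigl(\omega(x)+C(x/x_n)^{\alpha/2}\bigr).
$$
\item[(A4)] For each integer $x\ge x_n$ with $K(x)\ge k_n^{1/8}$ there is a $\sigma$-field $\cA$ such that $N(2x)$ and $N(4x)$ are $\cA$-measurable and
$$
E\max_jP\bigl(N(x)=j\mid\cA\bigr)\le CK(x)^{-1/2}.
$$
\item[(A5)] The finite dimensional distributions of $G_n$ converge to those of the centered Gaussian process $G$.
\end{itemize}

Let $\gamma_d(y)=y^{d+\delta}e^{-y}/\Gamma(d+\delta+1)$. Let $\xi$ be a random integer with $P(\xi=d)=\bar p_{d+1}/m$ for $d\ge m$.

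\begin{theorem}\label{t:adm}
The degree sequences of $\cG(n)$ are admissible, with $H(z)=\kappa z^{-\alpha-r}$ and
\begin{equation}\label{e:cov}
\Cov\bigl(G(z),G(z')\bigr)=\frac{m\alpha}c\int_0^\infty\Cov\bigl(\gamma_\xi(zy),\gamma_\xi(z'y)\bigr)\,y^{\alpha-1}\,dy .
\end{equation}
\end{theorem}

\begin{proof}
Property (A1) is Lemma \ref{l:var} with blocks of size one. Lemma \ref{l:mean} gives $\mu(x)=n\bar p_x+O(\min(1,K(x)))$. This error contributes $O(k_n^{-1/2}\log k_n)$ to $\|H_n\|_\epsilon$. Now (A2) follows from \eqref{e:second}, because $x^{-r}\le K(x)^{-1/2}$ for $x\ge x_n$. So does (A3), because $1/K(x)\le x^{-r}(x/x_n)^{\alpha/2}$ for $1\le x\le x_n$.

For (A4), write $K=K(x)$ and group the nodes into pairs $\{2j-1,2j\}$. Let $\cA_0$ record which pair is chosen at each step. The probability of choosing a node is the probability of choosing its pair, multiplied by the share of the node in the weight of the pair. Hence, given $\cA_0$, the edges received by different pairs are divided independently. Within pair $j$ they are divided by a P\'olya urn with initial weights $a+i_j$ and $a$, where $i_j\le m$ is the number of edges received before node $2j$ is admitted.

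Call pair $j$ \emph{free} if $K\le j\le2K$ and its final total degree lies in $[5x/4,7x/4]$. Let $J$ be the number of free pairs. For $K\le j\le2K$ the ratio $(n/j)^{1/\alpha}/x$ is bounded away from $0$ and $\infty$. By Lemma \ref{l:gamma}, such a pair is free with probability bounded away from $0$. Thus $EJ\ge K/C$, and Lemma \ref{l:var} gives $P(J\le EJ/2)\le C/K$.

Let $\cA$ be generated by $\cA_0$ and the degrees of all nodes outside the free pairs. No degree in a free pair reaches $2x$, so $N(2x)$ and $N(4x)$ are $\cA$-measurable. At most one degree in a free pair reaches $x$. The conditional probability that one does is bounded away from $0$ and $1$, since the urn proportions converge to one of finitely many beta laws. Given $\cA$, the count $N(x)$ is therefore a constant plus a sum of $J$ independent Bernoulli variables whose variances are bounded below. The point probabilities of such a sum are at most $C(1+J)^{-1/2}$, and (A4) follows.

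It remains to prove (A5). Fix $z>0$ and put $x=\lceil zx_n\rceil$. Let $f_s(d)$ be the probability that a node with degree $d$ after step $s$ has final degree at least $x$, and let $g_s(d)=f_s(d+1)-f_s(d)$. Let $d_s$ be the degree, just before step $s$, of the node chosen at that step. As in the proof of Lemma \ref{l:var},
\begin{equation}\label{e:doob}
N(x)-\mu(x)=\sum_{s=1}^S\Bigl(g_s(d_s)-E\bigl(g_s(d_s)\mid\cF_{s-1}\bigr)\Bigr).
\end{equation}
Take $s=\lceil tk_n\rceil$ with $t>0$ fixed, and put $y=(ct/m)^{1/\alpha}$. Then $(S/s)^{1/\alpha}\sim x_n/y$, and Lemma \ref{l:gamma} yields
$$
f_s(d)\to P(\Gamma_{d+\delta}\ge zy),\qquad g_s(d)\to\gamma_d(zy).
$$
By Lemmas \ref{l:mean} and \ref{l:var} and by \eqref{e:balance},
$$
P(d_s=d\mid\cF_{s-1})\to\frac{(d+\delta)p_d}{m\alpha}=P(\xi=d)
$$
in probability. The limits sum to one, so the convergence holds in total variation.

Consider the sums \eqref{e:doob} for several values of $z$, stopped at step $\lceil tk_n\rceil$ and divided by $\sqrt{k_n}$. Their increments tend to zero uniformly. By bounded convergence, their predictable covariances converge in probability to \eqref{e:cov} with the integral restricted to $(0,(ct/m)^{1/\alpha})$. The martingale central limit theorem \citep[Corollary 3.1]{HH} therefore applies to the stopped sums.

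By \eqref{e:condvar}, the part of \eqref{e:doob} after step $s=\lceil tk_n\rceil$ has variance at most
$$
2\Bigl(\mu(x)-\sum_{d\ge m}\bigl(\mu_s(d)-\mu_s(d+1)\bigr)f_s(d)^2\Bigr).
$$
By Fatou's lemma, the upper limit of this bound divided by $k_n$ is at most
\begin{equation}\label{e:late}
2\Bigl(z^{-\alpha}-c^{-1}y^\alpha\sum_{d\ge m}p_d\,P(\Gamma_{d+\delta}\ge zy)^2\Bigr).
\end{equation}
For each $\eta>0$, as $y\to\infty$, we have $P(\Gamma_{d+\delta}\ge zy)\to1$ uniformly over $d\ge(1+\eta)zy$. Since $\bar p_d\sim cd^{-\alpha}$, the bound \eqref{e:late} tends to zero as $t\to\infty$. Finally, $\Var G_n(z)$ is bounded, so the integral in \eqref{e:cov} converges. Letting $t\to\infty$ proves (A5).
\end{proof}

Independent samples are simpler.

\begin{lemma}\label{l:iid}
Suppose that the $n$th sample consists of independent observations from a law that may depend on $n$. If {\rm(A2)} and {\rm(A3)} hold, then the samples are admissible with $G=W$.
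\end{lemma}

\begin{proof}
The counts are binomial, which gives (A1). Since $\mu(\lceil zx_n\rceil)\sim k_nz^{-\alpha}=o(n)$, the Lindeberg theorem gives (A5). For (A4), condition on $N(2x)$ and $N(4x)$. Then $N(x)-N(2x)$ is binomial with $n-N(2x)$ trials. By (A2), its success probability is of exact order $K(x)/n=o(1)$. The number of trials is at least $n/2$ except with probability $O(1/K(x))$.
\end{proof}

\section{Joint limit distribution of the threshold, the exponent and the $p$-value}\label{sec:limit}

The main result is the following.

\begin{theorem}\label{t:main}
Apply the procedure of Section \ref{sec:fit} to the degree sequence of $\cG(n)$. Let $r$ and $\kappa$ be given by \eqref{e:kappa}, let $G$ be the centered Gaussian process with covariance \eqref{e:cov}, and put $X(z)=G(z)+\kappa z^{-\alpha-r}$. Almost surely, $v\mapsto\cD_v(X)$ has a unique minimizer $V\in(0,\infty)$. With $x_n=(cn)^{1/(\alpha+2r)}$,
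\begin{equation}\label{e:main}
\bigl(\hat u/x_n,\ x_n^r(\hat b-\alpha),\ x_n^r\hat D,\ \hat p\bigr)\Rightarrow\bigl(V,\ \beta_V(X),\ \cD(X),\ \Pi(X)\bigr).
\end{equation}
\end{theorem}

The proof needs five lemmas. The first two deal with thresholds of order $x_n$.

\begin{lemma}\label{l:fclt}
For admissible samples, $X_n\Rightarrow G+H$.
\end{lemma}

\begin{proof}
Let $\tilde N$ be the nondecreasing function obtained by linear interpolation between the points $(\mu(x),N(x))$, $x\ge1$, with $\tilde N(0)=0$. Put $Y_n(t)=k_n^{-1/2}(\tilde N(k_nt)-k_nt)$. An increment of $\tilde N$ is the sum of a count $N(A)$ over an interval and at most two terms $\lambda N(\{x\})$ with $0\le\lambda\le1$. So (A1) gives
$$
\|Y_n(t)-Y_n(t')\|_{L^4}^2\le C\bigl(|t-t'|+1/k_n\bigr).
$$
By Kolmogorov's criterion, the polygonal interpolations of $Y_n$ over the grid $k_n^{-1}\mathbb Z$ are tight on bounded intervals. Since $\tilde N$ is monotone, $Y_n$ differs from its interpolation by at most the largest increment over a grid cell plus $k_n^{-1/2}$. Thus $Y_n$ is asymptotically equicontinuous, and $Y_n(0)=0$.

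Now $G_n(z)=Y_n(\mu(\lceil zx_n\rceil)/k_n)$, and by (A2) the argument tends to $z^{-\alpha}$ uniformly on $[\epsilon,\infty)$. Together with (A5), this gives weak convergence of $G_n$ in the supremum norm on $[\epsilon,\infty)$. By (A1) and (A2) we also have $E|G_n(z)|\le Cz^{-\alpha/4}$ for $z\ge1$, which controls the tail of the integral in $\|\cdot\|_\epsilon$.
\end{proof}

\begin{lemma}\label{l:linear}
Consider nonrandom samples with $X_n\to h$, and integers $u=u_n$ with $u/x_n\to v\in(0,\infty)$. Then
$$
\sqrt{k_n}\,(\hat b_u-\alpha)\to\beta_v(h),\qquad\sqrt{k_n}\,D_u\to\cD_v(h).
$$
If $\mu^*$ is defined by \eqref{e:boot} with $(u,\hat b_u)$ in place of $(\hat u,\hat b)$, then $\mu^*$ satisfies {\rm(A2)} with $H=h^{[v]}$. Moreover, every point of $(0,\infty)$ is a limit of points of $\cU/x_n$.
\end{lemma}

\begin{proof}
We have $N(\lceil zx_n\rceil)/k_n\to z^{-\alpha}$. The limit is strictly decreasing, which proves the last claim.

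For $x=\lceil zx_n\rceil\ge u$,
\begin{equation}\label{e:ratio}
\sqrt{k_n}\Bigl(\frac{N(x)}{N(u)}-\frac{\zeta_\alpha(x)}{\zeta_\alpha(u)}\Bigr)
=\frac{k_n}{N(u)}\Bigl(X_n(z)-\frac{\zeta_\alpha(x)}{\zeta_\alpha(u)}X_n(u/x_n)\Bigr).
\end{equation}
This converges to $R_vh(z)$, uniformly and in $L^1(dz/z)$. Let $\psi_u(b)=-\partial_b\log\zeta_b(u)-\log u$, which is the mean of $\log(\cdot/u)$ under the power law. The likelihood equation says that $\psi_u(\hat b_u)$ is the corresponding sample mean. Each of these means is the integral of a tail against $dz/z$ over $(u/x_n,\infty)$. Integrating \eqref{e:ratio} therefore gives
$$
\sqrt{k_n}\bigl(\psi_u(\hat b_u)-\psi_u(\alpha)\bigr)\to\int_v^\infty R_vh(z)\,\frac{dz}z .
$$
The function $\psi_u$ is strictly decreasing, and $\psi_u'(b)\to-b^{-2}$ locally uniformly by \eqref{e:zeta}. This proves the first claim.

Again by \eqref{e:zeta},
$$
\partial_b\bigl(\zeta_b(x)/\zeta_b(u)\bigr)=-(x/u)^{-b}\bigl(1+O(1/u)\bigr)\bigl(\log(x/u)+O(1/u)\bigr).
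$$
Hence
$$
\sqrt{k_n}\Bigl(\frac{\zeta_{\hat b_u}(x)}{\zeta_{\hat b_u}(u)}-\frac{\zeta_\alpha(x)}{\zeta_\alpha(u)}\Bigr)\to-\beta_v(h)(z/v)^{-\alpha}\log(z/v)
$$
uniformly, and the left side is at most $Cz^{-\alpha/2}$ in absolute value. Subtracting this from \eqref{e:ratio} gives the limit of $\sqrt{k_n}D_u$. The claim about $\mu^*$ follows from the same display and the identity, for $x\ge u$,
$$
\mu^*(x)-\nu(x)=\bigl(N(u)-\nu(u)\bigr)\frac{\zeta_\alpha(x)}{\zeta_\alpha(u)}
+N(u)\Bigl(\frac{\zeta_{\hat b_u}(x)}{\zeta_{\hat b_u}(u)}-\frac{\zeta_\alpha(x)}{\zeta_\alpha(u)}\Bigr).\qedhere
$$
\end{proof}

To exclude the other thresholds we need lower bounds on $D(u,b)$ that hold for every $b$. Put $\ell(x)=\log(N(x)/\nu(x))$.

\begin{lemma}\label{l:lower}
{\rm(i)} For $u\in\cU$ and $b>0$ we have $D(u,b)\ge1/(4N(u)^2)$.

{\rm(ii)} There are constants $\eta_0>0$, $x_0$ and $C$, depending only on $\alpha$, with the following property. Let $x\ge x_0$ be dyadic, and suppose that $|\ell|\le\eta_0$ at $x/2$, $x$, $2x$ and $4x$. Then, for all integers $u\in[x/2,x]$ and all $b>0$,
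\begin{equation}\label{e:curv}
|\ell(x)-2\ell(2x)+\ell(4x)|\le C\,D(u,b)+C\,|\ell(x)-\ell(2x)|/x .
\end{equation}
\end{lemma}

\begin{proof}
Write $d=D(u,b)$.

(i) We may assume that $d\le1/(4N(u))$. Let $x>u$ be the largest observation, and let $f$ be the mass function of the power law. Then $f(x)\ge1/N(u)-2d\ge1/(2N(u))$ and $f(x+1)\le d$. By log-convexity, $f(x)^2\le f(x-1)f(x+1)\le d$.

(ii) The left side of \eqref{e:curv} is at most $4\eta_0$, so we may assume that $d$ is smaller than a constant of our choice. For $x\ge2$ and $b>0$ we have $4^{-b}\le\zeta_b(2x)/\zeta_b(x)\le2^{-b}$. In particular, the ratios $N(y)/N(u)$ for $y=x,2x,4x$ are bounded below. Taking logarithms gives, at these three points,
$$
\ell(y)=\text{const}+\log\bigl(\zeta_b(y)/\zeta_\alpha(y)\bigr)+O(d).
$$
If $\eta_0$ and $d$ are small, comparing $y=x$ with $y=2x$ shows that $\alpha/4\le b\le4\alpha$. Then \eqref{e:zeta} yields
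$$
\ell(y)=\text{const}-(b-\alpha)\log y+O\bigl(d+|b-\alpha|/x\bigr).
$$
For large $x$, the first difference gives $|b-\alpha|\le C(|\ell(x)-\ell(2x)|+d)$. The second difference gives \eqref{e:curv}.
\end{proof}

\begin{lemma}\label{l:local}
For admissible samples and every $M>0$,
$$
\lim_{A\to\infty}\limsup_{n\to\infty}P\bigl(\sqrt{k_n}\,D_u\le M\text{ for some }u\in\cU\text{ with }u/x_n\notin[1/A,A]\bigr)=0 .
$$
\end{lemma}

\begin{proof}
We begin with low thresholds. Fix a small $\eta>0$, then a large dyadic $x_1$, and let $A$ be large. We have $x^{2r}/K(x)=(x/x_n)^{\alpha+2r}$. By (A1), (A3) and Chebyshev's inequality, outside an event of probability $C\eta^{-2}A^{-\alpha-2r}$,
$$
|\ell(x)-\kappa x^{-r}|\le\eta x^{-r}\quad\text{for all dyadic }x\in[x_1/2,\,8x_n/A].
$$
The second difference of $\kappa x^{-r}$ in \eqref{e:curv} is $\kappa(1-2^{-r})^2x^{-r}$. So \eqref{e:curv} gives $D(u,b)\ge u^{-r}/C$ for all $b$ and all $u\in[x_1,x_n/A]$, where $C$ does not depend on $A$. This bound is at least $A^rk_n^{-1/2}/C$, which exceeds $Mk_n^{-1/2}$ for large $A$. For $u<x_1$, conditioning both distributions on $[x_1,\infty)$ shows that
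$$
D(u,b)\ge D(x_1,b)\,N(x_1)/(2n).
$$
On the same event, the right side is bounded below by a positive constant.

Next let $x\ge Ax_n$ be dyadic with $K=K(x)\ge k_n^{1/8}$. By (A1) and (A2), $E(N(y)/\nu(y)-1)^2\le C/K$ for $y=x/2,x,2x,4x$. Outside an event of probability $C/K+C/x$, we thus have $|\ell|\le\min(\eta_0,\sqrt{x/K})$ at these four points. Suppose that, in addition, $D_u\le Mk_n^{-1/2}$ for some $u\in[x/2,x]$. Then \eqref{e:curv} confines $N(x)$ to an interval determined by $N(2x)$ and $N(4x)$, of length at most
$$
CK\bigl(Mk_n^{-1/2}+(xK)^{-1/2}\bigr).
$$
By (A4), the probability that such a $u$ exists is at most
$$
C\bigl(M\sqrt{K/k_n}+x^{-1/2}+K^{-1/2}\bigr).
$$
The sum of these bounds over the dyadic $x$ under consideration is at most $CMA^{-\alpha/2}+o(1)$.

Finally, let $y_n$ be the largest such $x$. Then $\mu(y_n)\le Ck_n^{1/8}$, so $N(y_n)\le k_n^{1/5}$ with probability tending to one. In that case Lemma \ref{l:lower}(i) gives $D_u\ge k_n^{-2/5}/4$ for all $u\in\cU$ with $u\ge y_n$.
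\end{proof}

We turn to the limiting problem. Let $\cC$ be the separable Banach space of continuous functions $h$ on $(0,\infty)$ such that $(z\wedge1)^\alpha h(z)$ vanishes at $0$ and at $\infty$, and
$$
\|h\|=\sup_{z>0}(z\wedge1)^\alpha|h(z)|+\int_1^\infty|h(z)|\,\frac{dz}z<\infty .
$$
Directly from the definitions,
\begin{equation}\label{e:global}
\cD_v(h)+|\beta_v(h)|\le C(1\vee v)^\alpha\|h\| .
\end{equation}
From now on $G$ is either $W$ or the process in \eqref{e:cov}. In both cases $G(\lambda\,\cdot)$ has the law of $\lambda^{-\alpha/2}G$. Summing the expected suprema of $z^\alpha|G(z)|$ over the dyadic intervals in $(0,1]$ shows that $G\in\cC$ almost surely.

A Gaussian measure on a separable Banach space is \emph{nondegenerate} if every nonzero continuous linear functional has positive variance. In that case every ball has positive measure, and the Cameron--Martin space is dense. Shifts by elements of that space give equivalent measures \citep{Bog}. Moreover, every real Lipschitz function is G\^ateaux differentiable almost everywhere \citep{Phelps}.

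Perturbation arguments for the uniqueness of a Gaussian maximizer are well known; see \cite{KP}. The process $v\mapsto\cD_v$ is not Gaussian, and we instead recover the minimizer from the derivative of the minimum.

\begin{lemma}\label{l:unique}
The law of $G$ on $\cC$ is nondegenerate. Let $H\in\cC$, let $I\subset(0,\infty)$ be a compact interval, and put $F(h)=\min_{v\in I}\cD_v(h)$. Almost surely on $\{F(G+H)>0\}$, the minimum is attained at only one point. Also, $P(F(G+H)=t)=0$ for every $t>0$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, a continuous linear functional on $\cC$ is given by a measure
$$
\Lambda(dz)=(z\wedge1)^\alpha\sigma(dz)+\one(z\ge1)\phi(z)\,dz/z,
$$
with $\sigma$ a finite signed measure and $\phi$ bounded. Its variance under $W$ is $\int_0^\infty\Lambda((0,t^{-1/\alpha}])^2\,dt$, which vanishes only if $\Lambda=0$.

Suppose that its variance under \eqref{e:cov} vanishes. Then, for almost every $y$, the integral $\int\gamma_d(zy)\Lambda(dz)$ does not depend on $d$. This integral tends to zero as $d\to\infty$, because $\sup\gamma_d\to0$ and $\int_0^\infty\gamma_d(z)\,dz/z=1/(d+\delta)$. So it is zero for $d=m$. The Laplace transform of $z^a\Lambda(dz)$ therefore vanishes, and $\Lambda=0$.

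By \eqref{e:global}, $F$ is Lipschitz. Almost surely it has a G\^ateaux derivative $\Lambda$ at $h=G+H$. Since $F$ is positively homogeneous, $\Lambda h=F(h)$. Suppose that $F(h)>0$ and let $v$ be a minimizer. For $g\in\cC$ and $t>0$,
$$
F(h+tg)\le\cD_v(h+tg)\le F(h)+t\cD_v(g).
$$
Hence $|\Lambda g|\le\sup_{z\ge v}|L_vg(z)|$. It follows that $\Lambda g=\int L_vg\,d\sigma_v$ for a signed measure $\sigma_v$ on $[v,\infty)$ of total variation at most $1$.

The identity $\Lambda h=\sup|L_vh|>0$ forces $\sigma_v$ to have total variation exactly $1$, and to be carried by the set on which $|L_vh|$ is maximal. As $L_vh$ vanishes at $v$ and at infinity, this set is a compact subset of $(v,\infty)$. For $g$ with compact support in $(v,\infty)$, the definition of $L_v$ now gives
\begin{equation}\label{e:deriv}
\Lambda g=v^\alpha\int g\,d\sigma_v+c_v\int g(z)\,\frac{dz}z
\end{equation}
with a constant $c_v$.

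Suppose that $v<v'$ are both minimizers. Testing \eqref{e:deriv} with functions supported far to the right shows that $c_v=c_{v'}$. Consequently $v^\alpha\sigma_v=(v')^\alpha\sigma_{v'}$ on $(v',\infty)$. Comparing total variations gives $v^\alpha\ge(v')^\alpha$, a contradiction.

For the last claim, let $g\ne0$ belong to the Cameron--Martin space. The conditional laws of $G$ on lines parallel to $g$ are absolutely continuous. A Lipschitz function on a line has derivative zero almost everywhere on each of its level sets. Hence $\Lambda g=0$ almost surely on $\{F(h)=t\}$. Using a countable dense set of such $g$, we get $\Lambda=0$ almost surely on this event. Since $\Lambda h=t>0$ there, the event is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Consider first any admissible sequence with limit $(G,H)$, and put $X=G+H$. By Lemmas \ref{l:fclt} and \ref{l:linear} and Skorokhod's representation, $\sqrt{k_n}D_u$ is approximated by $\cD_{u/x_n}(X)$ uniformly for $u/x_n$ in compact sets, and $\cU/x_n$ becomes dense. Lemma \ref{l:local} then implies that, almost surely, $\cD_v(X)\to\infty$ as $v\to0$ and as $v\to\infty$. So the infimum $\cD(X)$ is attained. It is positive, because $\cD_v(X)=0$ would imply $\cD_{v'}(X)=0$ for all $v'\ge v$.

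Apply Lemma \ref{l:unique} to the intervals $I=[1/A,A]$, $A=2,3,\dots$, after changing $H$ to the left of $I$ so that it belongs to $\cC$. We find that the minimizer $V$ is almost surely unique and that the law of $\cD(X)$ has no atoms. Lemma \ref{l:local} also shows that $\hat u/x_n$ is tight in $(0,\infty)$. Therefore
\begin{equation}\label{e:three}
\bigl(X_n,\ \hat u/x_n,\ \sqrt{k_n}(\hat b-\alpha),\ \sqrt{k_n}\hat D\bigr)\Rightarrow\bigl(X,\ V,\ \beta_V(X),\ \cD(X)\bigr).
\end{equation}
By Theorem \ref{t:adm}, this applies to the degree sequence.

To include the $p$-value, put
$$
\Theta_n=\sum_{x\in[1,x_n]\text{ dyadic}}(x/x_n)^r\,\frac{|N(x)-\mu(x)|}{K(x)^{1/2}} .
$$
By (A1) and (A3), $E\Theta_n$ is bounded. Every subsequence thus has a further subsequence along which $\Theta_n$ converges in law jointly with \eqref{e:three}. Realize the samples on one probability space so that this convergence is almost sure, and fix an outcome for which it holds.

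We claim that the bootstrap samples are admissible with limit $(W,X^{[V]})$. Their mean function is $\mu^*$, which satisfies (A2) by Lemma \ref{l:linear}. For dyadic $x\le\min(\hat u,x_n)$ we have $\mu^*(x)=N(x)$ and
$$
\frac{|N(x)-\mu(x)|}{\nu(x)}\le C\Theta_n(x/x_n)^{-r}K(x)^{-1/2}=C\Theta_n\,x^{-r}(x/x_n)^{\alpha/2}.
$$
So $\mu^*$ inherits (A3) from $\mu$ in this range. For $\hat u<x\le x_n$ the ratio $x/x_n$ is bounded below, and (A3) follows from the convergence in (A2). Lemma \ref{l:iid} proves the claim.

By the first part of the proof, $\sqrt{k_n}\hat D^*$ converges in law to $\cD(W+X^{[V]})$, whose law has no atoms. Since $\sqrt{k_n}\hat D\to\cD(X)$, we conclude that $\hat p\to\Pi(X)$. The limit law does not depend on the subsequence, and $\sqrt{k_n}=x_n^r$. This proves \eqref{e:main}.
\end{proof}

\begin{remark}
For the Barab\'asi--Albert model, $\delta=0$, we have $\alpha=2$, $r=1$, $\kappa=-2$ and $x_n=(m(m+1)n)^{1/4}$. By \eqref{e:three}, $N(\hat u)/k_n\Rightarrow V^{-\alpha}$, so the number of nodes used in the fit is of order $\sqrt n$.
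\end{remark}

The same proof covers independent observations.

\begin{corollary}\label{c:iid}
Let the sample consist of independent positive integers whose common tail $\bar p_x$ satisfies \eqref{e:second}, with arbitrary $c,\alpha,r>0$ and $\kappa\ne0$. Then the conclusions of Theorem \ref{t:main} hold with $G$ distributed as $W$. The law of $\Pi(X)$ depends only on $r/\alpha$.
\end{corollary}

\begin{proof}
Here $\mu(x)=n\bar p_x$, so (A2) and (A3) follow from \eqref{e:second}. Use Lemma \ref{l:iid} in place of Theorem \ref{t:adm}.

For the last claim, let $h_\lambda(z)=\pm\lambda^{\alpha/2}h(\lambda z)$. This transformation preserves the law of $W$, and $\cD_v(h_\lambda)=\lambda^{-\alpha/2}\cD_{\lambda v}(h)$. It follows that $\Pi(h_\lambda)=\Pi(h)$. It changes $\kappa$ into $\pm\kappa\lambda^{-r-\alpha/2}$, so we may take $\kappa=1$. The change of variable from $z$ to $z^\alpha$ then replaces $(\alpha,r)$ by $(1,r/\alpha)$.
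\end{proof}

The rate $n^{-r/(\alpha+2r)}$ in Corollary \ref{c:iid} is the optimal rate of \cite{HW} for tails with a second order term of this size. The procedure attains it, for each fixed distribution, without knowledge of $r$. On the other hand, the limit law of the $p$-value is the same for a small departure $\kappa$ from the exact power law as for a large one.

\subsection{Sharpness of the rate and the rejection probability}\label{sec:support}
The last theorem shows that the rate for $\hat b$ in \eqref{e:main} is exact, and that the verdict of the test remains random in the limit.

\begin{theorem}\label{t:support}
In the setting of Theorem \ref{t:main} or Corollary \ref{c:iid}, the support of $\beta_V(X)$ is unbounded in both directions, and the support of $\Pi(X)$ contains $0$ and $1$. In particular, for every level $\theta\in(0,1)$,
$$
0<\liminf_{n\to\infty}P(\hat p\le\theta)\le\limsup_{n\to\infty}P(\hat p\le\theta)<1 .
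$$
\end{theorem}

\begin{proof}
The last assertion follows from the one about $\Pi(X)$ and the portmanteau theorem.

Write $H(z)=\kappa z^{-\alpha-r}$. Below, $x$ ranges over all dyadic numbers in $(0,\infty)$. Put
$$
\Delta_xh=x^\alpha h(x)-2(2x)^\alpha h(2x)+(4x)^\alpha h(4x).
$$
This functional annihilates $h^{[v]}$ when $v\le x$. Hence, with $C_0=4\cdot8^\alpha$,
\begin{equation}\label{e:Delta}
|\Delta_xh|\le C_0\cD_v(h)\qquad\text{for }x/2\le v\le x.
\end{equation}
We have $\Delta_xH=\kappa(1-2^{-r})^2x^{-r}$. By scaling and nondegeneracy, $\Delta_xG$ is centered normal, and its variance is a positive multiple of $x^\alpha$. In particular, $\sum_{x\le1}|\Delta_xG|<\infty$ almost surely, so
\begin{equation}\label{e:small}
x^r\Delta_xX\to\kappa(1-2^{-r})^2\quad\text{almost surely as }x\to0 .
\end{equation}
Bounding the normal density and summing over $x$ also gives, for every nonrandom $g\in\cC$ and all $M,v_2>0$,
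\begin{equation}\label{e:large}
P\Bigl(\inf_{v\ge v_2}\cD_v(X+g)\le M\Bigr)\le CMv_2^{-\alpha/2},
\end{equation}
where $C$ does not depend on $g$.

\smallskip
\emph{Values of $\Pi(X)$ near $1$.} Choose a dyadic $x_1$ so small that $|\Delta_xH|\ge2$ for $x\le x_1$. Given $0<t<1/(2C_0)$, choose $v$ so large that $\cD_v(H)=v^{-r}\cD_1(H)\le t/2$. The inequality of \cite{Sidak} says that, under a centered Gaussian law, a symmetric slab is nonnegatively correlated with any intersection of symmetric slabs. So the event
$$
\bigl\{\cD_v(G)\le t/2,\ |\Delta_xG|\le1\text{ for all }x\le x_1\bigr\}
$$
has probability at least $P(\cD_v(G)\le t/2)\prod_{x\le x_1}P(|\Delta_xG|\le1)$, which is positive.

On this event $\cD(X)\le t$, and $|\Delta_xX|\ge1$ for $x\le x_1$. By \eqref{e:Delta}, $V>x_1$. Therefore $|\Delta_xX^{[V]}|\ge1$ for $x\le x_1/4$. Keeping $X$ fixed and applying \eqref{e:Delta} to $W+X^{[V]}$, we obtain
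\begin{align*}
1-\Pi(X)&\le\sum_xP\bigl(|\Delta_xW+\Delta_xX^{[V]}|\le C_0t\bigr)\\
&\le Ct\Bigl(\sum_{x>x_1/4}x^{-\alpha/2}+\sum_{x\le x_1/4}x^{-\alpha/2}\exp(-x^{-\alpha}/C)\Bigr).
\end{align*}
The sums are finite and do not depend on $t$. Thus $1$ is in the support of $\Pi(X)$.

\smallskip
\emph{Values of $\Pi(X)$ near $0$.} For fixed $X$ we have $\cD(W+X^{[V]})\le\cD_V(W)$, and the right side has the law of $V^{\alpha/2}\cD_1(W)$. Hence $\Pi(X)\le P(\cD_1(W)\ge A)$ whenever
\begin{equation}\label{e:target}
\cD(X)\ge AV^{\alpha/2}.
\end{equation}
It suffices to show that \eqref{e:target} has positive probability for every $A$. We choose the following objects in turn.
\begin{itemize}
\item By \eqref{e:small}, a dyadic $v_1\le1$ such that, with probability at least $0.9$, $|\Delta_xX|\ge C_0(A+1)$ for all $x\le v_1$.
\item By \eqref{e:bounded}, a number $B$ such that, with probability at least $0.9$, $\cD_v(X)\le Bv^\alpha$ for all $v\ge v_1$.
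\item A number $\lambda$ with $(\lambda/2-B)v^\alpha-1\ge Av^{\alpha/2}$ for all $v\ge v_1$.
\item A number $v_2\ge4$ for which the bound in \eqref{e:large}, with $M=(2\lambda+B)v_1^\alpha+1$, is at most $0.1$.
\end{itemize}
Let $\phi\ge0$ be continuous with maximum $1$, supported in an interval to the right of $v_2$. If the interval is short enough, then $v^\alpha/2\le\cD_v(\phi)\le2v^\alpha$ for all $v\le v_2$. By \eqref{e:global}, there is $g$ in the Cameron--Martin space with $\cD_v(g-\lambda\phi)\le1$ for all $v\le v_2$.

With probability at least $0.7$, the following statements all hold. For $v\le v_1$ we have $\cD_v(X+g)\ge A$, by \eqref{e:Delta} and the fact that $\Delta_x\phi=0$ for $x\le1$. For $v_1\le v\le v_2$ we have $\cD_v(X+g)\ge Av^{\alpha/2}$, by the triangle inequality. Finally,
$$
\cD_{v_1}(X+g)\le M<\inf_{v\ge v_2}\cD_v(X+g).
$$
So $X+g$ satisfies \eqref{e:target} with positive probability. The laws of $G+g$ and $G$ are equivalent, and the same is therefore true of $X$.

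\smallskip
\emph{The support of $\beta_V(X)$.} Choose $M$ with $P(\cD_1(X)\le M-1)\ge0.9$. By \eqref{e:Delta} and \eqref{e:small}, there are $c_1>0$ and $v_1\le1$ such that $c_1v_1^{-r}>M+1$ and, with probability at least $0.9$, $\cD_v(X)\ge c_1v^{-r}$ for all $v\le v_1$. Choose $v_2\ge1$ so that the bound in \eqref{e:large} is at most $0.1$. Choose $B$ so that $\sup_{v_1\le v\le v_2}|\beta_v(X)|\le B$ with probability at least $0.9$.

Given a real number $t$, let $\phi(z)=-tz^{-\alpha}\log z$ for $z\ge\epsilon$, and let $\phi$ be constant on $(0,\epsilon]$. For $v\ge\epsilon$ we have $\cD_v(\phi)=0$ and $\beta_v(\phi)=t$. For $v<\epsilon$, \eqref{e:global} gives
$$
\cD_v(\phi)\le C|t|\log(1/\epsilon)<c_1\epsilon^{-r}-M-1,
$$
provided that $\epsilon<v_1$ is small enough. Take $g$ in the Cameron--Martin space with $\cD_v(g-\phi)+|\beta_v(g-\phi)|\le1$ for all $v\le v_2$.

With probability at least $0.6$, the minimizer for $X+g$ lies in $[v_1,v_2]$, and $|\beta_v(X+g)-t|\le B+1$ on this interval. By the equivalence of laws, $P(|\beta_V(X)-t|\le B+1)>0$. Since $B$ does not depend on $t$, the proof is complete.
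\end{proof}

\end{document}
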